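# Beyond perturbation theory: exact emission laws for polar atomic systems in a cavity

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-level atom with permanent dipole moments, placed in a lossy cavity, radiates at the cavity frequency, at its harmonics and at low frequency. These lines have so far been compared by perturbative, approximate or numerical methods. Here we compare them on the exact eigenstates of the full Hamiltonian. We derive a sum rule whose value is independent of the eigenstate and of the permanent dipoles, and we bound the off-resonant emission, with optimal constants, at any coupling and photon number. At weak coupling we find the leading amplitude of every harmonic, and the thresholds at which permanent-dipole emission overtakes counter-rotating emission. At high excitation and arbitrary coupling we find the asymptotic line strengths. For a reservoir form factor $\omega^p$, the ratio of off-resonant to resonant emission vanishes at high excitation if and only if $p<6$. For $0<p<4$, an entire radiative cascade produces a bounded mean number of off-resonant photons, however high it starts.

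## I. Introduction

The Rabi model adds to the Jaynes–Cummings (JC) interaction the counter-rotating terms that become important at ultrastrong coupling [1]. Its energy levels are characterized exactly [2]. Emission intensities, however, depend on matrix elements between eigenstates, about which that solution gives little direct information.

An atomic system without inversion symmetry also couples to light through its permanent dipoles. It then emits at the Rabi frequency and at even harmonics [3,4]. Scala *et al.* [5] compared these lines with the resonant and counter-rotating ones by second-order perturbation theory around the JC model. In their examples the permanent-dipole lines can exceed the counter-rotating ones, but stay well below the resonant line unless the reservoir is engineered. Their expansion breaks down at the first level crossings.

Later work has concentrated on laser-driven atoms. Pepe and Słowik [6] treated the radiative cascade with couplings independent of the photon number, and found the lowest-order scaling of the first four multiplets. Gładysz and Słowik [7] obtained spectra under strong classical driving from an approximate effective model. Spontaneous emission and Floquet dynamics of driven polar systems are studied further in Refs. [8,9].

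Some of our tools have a longer history. A first-moment sum rule for interacting photons was given in Ref. [10]. The displaced-oscillator basis [11] underlies approximate studies of the biased Rabi model, which already single out integer values of the bias [12,13]. Large eigenvalues of the unbiased model are known rigorously [14]. Bessel-function line strengths and a harmonic plateau are familiar for classically driven two-level atoms [15–17].

Our purpose is to carry out the comparison of Ref. [5] without truncating the eigenstates, so that every statement is either exact or has a proved error term. To our knowledge, the sum rule (9) with its bounds, the amplitudes (14) for all harmonics, and the high-excitation laws for the exact quantum eigenstates are new.

Section II introduces the model, and Section III derives the exact identities. Section IV converts them into bounds on emission rates. Section V presents the weak-coupling and high-excitation results, which are proved in Appendices A–C.

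## II. Hamiltonian of the system

We set $\hbar=1$ and measure all frequencies in units of the cavity frequency. With $\sigma_-=|g\rangle\langle e|=\sigma_+^\dagger$ and $X=a+a^\dagger$, the Hamiltonian of Ref. [5] is

$$
H=a^\dagger a+\frac{\omega_a}{2}\sigma_z+GX,\qquad 
G=g_R\sigma_x+g_S(\sigma_z+1)+g_S'(\sigma_z-1). \tag{1}
$$

Here $\omega_a>0$ is the atomic frequency and $g_R>0$ is the transition-dipole coupling. The real constants $g_S,g_S'$ describe the permanent dipoles. We define

$$
g_D=g_S+g_S',\qquad g_0=g_S-g_S',\qquad g=\sqrt{g_R^2+g_D^2},
$$

and the rotated Pauli operators

$$
\tau_3=\frac{g_R\sigma_x+g_D\sigma_z}{g},\qquad \tau_1=\frac{g_R\sigma_z-g_D\sigma_x}{g}.
$$

Then $G=g_0+g\tau_3$, and completing the square gives the biased Rabi form

$$
H=K+\Delta\tau_1-g^2-g_0^2,\qquad K=(a+G)^\dagger(a+G)+\varepsilon\tau_3, \tag{2}
$$

$$
\Delta=\frac{\omega_ag_R}{2g},\qquad \varepsilon=\frac{\omega_ag_D}{2g}-2gg_0 . \tag{3}
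$$

The eigenstates of $K$ are the displaced number states $|m,s\rangle=\mathcal D(-g_0-sg)|m\rangle\otimes|\tau_3=s\rangle$, where $\mathcal D$ is the displacement operator and $s=\pm$. Their energies are $m+s\varepsilon$.

## III. Non-perturbative analysis

Let $|i\rangle,|f\rangle$ belong to an orthonormal eigenbasis of $H$. We write $\omega_{if}=E_i-E_f$ and $O_{fi}=\langle f|O|i\rangle$. The letter $C$ denotes constants that may change from line to line.

If $M$ is a polynomial of degree $d$ in $a,a^\dagger$ with atomic operators as coefficients, then

$$
\|M|i\rangle\|\le C(1+|E_i|)^{d/2}, \tag{4}
$$

uniformly for bounded parameters. To see this, put $\mathcal N=a^\dagger a+1$ and $x_r=\|\mathcal N^r|i\rangle\|$. The eigenvalue equation shows inductively that every $x_r$ is finite and that $x_{r+1}\le C(1+|E_i|)x_r+Cx_{r+1/2}$. The inequality $x_{r+1/2}^2\le x_rx_{r+1}$ then gives Eq. (4). In particular, $[M,H]_{fi}=\omega_{if}M_{fi}$.

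Two commutators take a simple form:

$$
[a,H]=a+G,\qquad [G,H]=g_R\omega_a(\sigma_--\sigma_+)=-\mathrm i g_R\omega_a\sigma_y . \tag{5}
$$

Their matrix elements give

$$
(\omega_{if}-1)\,a_{fi}=G_{fi}, \tag{6}
$$

$$
\omega_{if}(\omega_{if}-1)\,a_{fi}=g_R\omega_a\,(\sigma_--\sigma_+)_{fi}. \tag{7}
$$

Equation (6) is the single-mode pull-through formula [18], and Eq. (7) is its dipole-velocity form. We square both and sum over $f$. Since $G$ has variance at most $g^2$ and $\sigma_y^2=1$,

$$
\sum_{f\ne i}(\omega_{if}-1)^2|a_{fi}|^2\le g^2, \tag{8}
$$

$$
\boxed{\;\sum_f\omega_{if}^2(\omega_{if}-1)^2|a_{fi}|^2=g_R^2\omega_a^2\;} \tag{9}
$$

The sums include both downward and upward transitions. The right-hand side of Eq. (9) contains neither the initial state nor the permanent dipoles. Changing either one only redistributes a fixed total weight among the transitions.

We describe this distribution by the probability measure $\rho_i$ that assigns weight $|(\sigma_y)_{fi}|^2$ to the frequency $\omega_{if}$. Away from $\omega_{if}=0,1$,

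$$
|a_{fi}|^2=\frac{g_R^2\omega_a^2\,|(\sigma_y)_{fi}|^2}{\omega_{if}^2(\omega_{if}-1)^2}. \tag{10}
$$

## IV. Outcoupling

As in Ref. [5], the cavity leaks into an empty reservoir with form factor $\mathcal P(\omega)$, where $\mathcal P(1)=1$ and $\mathcal P=0$ for $\omega\le0$. The golden-rule rate of the transition $i\to f$ is

$$
\Gamma_{i\to f}=\Gamma\,|a_{fi}|^2\,\mathcal P(\omega_{if}).
$$

We call $|a_{fi}|^2$ the strength of the line. By Eqs. (8) and (9), the total rate into any set $B$ of positive frequencies with $1\notin B$ satisfies

$$
\Gamma_i(B)\le\Gamma\min\left\{g^2\sup_{\omega\in B}\frac{\mathcal P(\omega)}{(\omega-1)^2},\;\;
g_R^2\omega_a^2\sup_{\omega\in B}\frac{\mathcal P(\omega)}{\omega^2(\omega-1)^2}\right\}. \tag{11}
$$

This holds for every eigenstate, coupling, detuning and form factor, including at level crossings.

Neither constant can be lowered. The second bound is saturated by the line $|e,0\rangle\to|g,0\rangle$ as the couplings tend to zero with $\omega_a$ not an integer. The first is saturated asymptotically by the low-frequency line in Eq. (20) below.

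Fix $0<\delta<1$. We call a line resonant if $|\omega_{if}-1|<\delta$ and off-resonant otherwise, and denote the corresponding total rates by $\Gamma_{\rm res}$ and $\Gamma_{\rm off}$. For the one- and three-dimensional reservoirs of Ref. [5], Eq. (11) gives

$$
\Gamma_{\rm off}\le\frac{\Gamma g^2}{\delta^2}\quad(\mathcal P=1),\qquad
\Gamma_{\rm off}\le\frac{\Gamma g_R^2\omega_a^2}{\delta^2}\quad(\mathcal P=\omega^2). \tag{12}
$$

In three dimensions, no permanent dipole and no degree of excitation can raise the off-resonant rate above a value set by the transition dipole.

The resonant emission has no such ceiling. Since $\sum_f|a_{fi}|^2=\bar n$, the mean photon number, Eq. (6) shows that the resonant lines have total strength at least

$$
\bar n_\delta=\bar n-(g+|g_0|)^2/\delta^2 .
$$

An engineered reservoir can therefore make an off-resonant line at $\omega$ dominant only if

$$
\mathcal P(\omega)\ \ge\ \frac{\bar n_\delta\,(\omega-1)^2}{g^2}\,\inf_{|\omega'-1|<\delta}\mathcal P(\omega').
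$$

## V. Results

### Weak coupling

Let $|n_s^{(0)}\rangle=A_n^s|g,n\rangle+B_n^s|e,n-1\rangle$ be the real normalized JC eigenstates. For $n=0$ there is only the state $|g,0\rangle$. Put

$$
\kappa=g_R\sqrt n,\qquad g_A=|g_S|+|g_S'| .
$$

Fix an integer $k\ge2$ and a constant $C_0$, and assume $n\ge k$, $g_A\le C_0g_R$ and $|\omega_a-1|\le C_0\kappa$. For small $\kappa$, the JC states continue to exact eigenstates $|n_s\rangle$. Appendix A proves that

$$
\langle n_-|a|n_+\rangle=-2g_DB_n^+B_n^-+O(g_A\kappa), \tag{13}
$$

$$
\langle (n-k)_{s'}|a|n_s\rangle=\frac{g_R\,U_{k-1}}{k(k-1)}\sqrt{\frac{(n-1)!}{(n-k)!}}\;A_{n-k}^{s'}B_n^s+O(g_R\kappa^k). \tag{14}
$$

For even $k$ the error in Eq. (14) improves to $O(g_A\kappa^k)$. The error constants depend only on $k$ and $C_0$, and not on $n$. The polynomials $U_j$ are defined by $U_{-1}=0$, $U_0=1$ and

$$
j^2(j+2)\,U_j=2(2j+1)\,g_D\,U_{j-1}+4(j+1)\,g^2\,U_{j-2}. \tag{15}
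$$

The first three are

$$
U_1=2g_D,\qquad U_2=\tfrac34g_R^2+2g_D^2,\qquad U_3=\tfrac{17}{18}g_R^2g_D+\tfrac43g_D^3 .
$$

All coefficients generated by Eq. (15) are positive. At leading order and fixed $g_R$, increasing $|g_D|$ therefore strengthens every harmonic, odd as well as even.

Consider the resonant case $\omega_a=1$, with $g_S'=0$ as in Ref. [5]. Let $I_k$ be the total strength from $|n_+\rangle$ to the manifold $n-k$, with $I_0$ referring to the line $|n_+\rangle\to|n_-\rangle$. Up to relative errors $O(\kappa)$,

$$
I_0=g_S^2,\qquad I_2=\frac{n-1}{2}\,g_R^2g_S^2,\qquad
I_3=\frac{(n-1)(n-2)}{1152}\,g_R^2\left(3g_R^2+8g_S^2\right)^2. \tag{16}
$$

These expressions revise two conclusions of Ref. [5].

First, that work reports the same scaling with the coupling for the low-frequency and counter-rotating lines. Equation (16) gives $g_S^2$ for the former and, in a nonpolar atom, $g_R^6$ for the latter. An extra suppression of the third harmonic was also found for laser-driven atoms in Ref. [6].

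Second, the third harmonic is not due to the counter-rotating terms alone. Permanent dipoles contribute at the same order, and at $g_S=g_R$ they multiply its strength by $(11/3)^2$.

For $n\ge3$, the thresholds for permanent-dipole emission to exceed the third harmonic follow from Eq. (16), again with relative error $O(\kappa)$:

$$
I_0>I_3\iff |g_S|>g_R^3\sqrt{\frac{(n-1)(n-2)}{128}},\qquad
I_2>I_3\iff |g_S|>\frac{g_R^2\sqrt{n-2}}{8}. \tag{17}
$$

For $n=10$ and $g_R=0.01$, these formulas give $|g_S|/g_R\approx7.5\times10^{-5}$ and $3.5\times10^{-3}$, respectively. Rates follow on multiplying each strength by the form factor at its frequency.

### High excitation

We now fix arbitrary parameters in Eq. (1) and let the energy grow. Appendix B shows that the high eigenvalues of $K+\Delta\tau_1$ lie within $O(n^{-1/4})$ of the levels $n+s\varepsilon$ of $K$, with matching multiplicities. We label the initial state by this level. If $2\varepsilon$ is an integer the levels are doubly degenerate, and we use $s=+$ for both states.

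Fix an integer $k$ such that $\omega_k=k+2s\varepsilon$ is positive and different from 1. The lines whose frequency tends to $\omega_k$ have total strength $S_k+O(n^{-3/4}\ln^2n)$, where

$$
S_k=\frac{g_R^2\omega_a^2}{\omega_k^2(\omega_k-1)^2}\;\frac{1+(-1)^k\sin(8g\sqrt n)}{4\pi g\sqrt n}. \tag{18}
$$

If $2\varepsilon$ is not an integer, there is a single such line. The only other off-resonant lines at bounded frequency are then the integer harmonics, with the much smaller strengths

$$
|a_{fi}|^2=O(n^{-1}\ln^4n). \tag{19}
$$

The weak-coupling hierarchy thus disappears. Even and odd $k$ alternate in importance as $n$ grows, and at fixed $g$ the permanent dipoles enter the profile only through the shift $2s\varepsilon$.

If $2\varepsilon$ is an integer, there is also a line inside each doublet. Along a set of $n$ of density one,

$$
\omega_{if}\to0,\qquad |a_{fi}|^2\to g^2. \tag{20}
$$

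This case includes the nonpolar atom, for which $\varepsilon=0$. At high excitation, a generic permanent dipole therefore removes the strongest low-frequency line, whereas at weak coupling it creates one.

The off-resonant lines form a plateau that extends to $\omega\simeq4g\sqrt n$. Precisely, for every bias the distribution of $y=\omega/(4g\sqrt n)$ under $\rho_i$ converges, together with all its moments, to the arcsine law

$$
\frac{dy}{\pi\sqrt{1-y^2}},\qquad -1<y<1. \tag{21}
$$

### Power-law reservoirs

Let $\mathcal P(\omega)=\omega^p$ with $p\ge0$. If $2\varepsilon\notin\mathbb Z$, choose $\delta<\operatorname{dist}(2\varepsilon,\mathbb Z)$. Appendix C proves that $\Gamma_{\rm res}=\Gamma[n+O(\sqrt n)]$ and

$$
\frac{\Gamma_{\rm off}}{\Gamma}=
\begin{cases}
\sum_{\omega_k>0}\omega_k^{\,p}S_k+o(n^{-1/2}), & p<3,\ 2\varepsilon\notin\mathbb Z,\\[3pt]
O(n^{-1/2}\ln n), & p=3,\\[3pt]
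c_p\,g_R^2\omega_a^2\,(4g\sqrt n)^{p-4}\,[1+o(1)], & p>3,
\end{cases} \tag{22}
$$

where

$$
c_p=\frac1\pi\int_0^1\frac{y^{p-4}\,dy}{\sqrt{1-y^2}}.
$$

In the remaining case, $p<3$ with $2\varepsilon\in\mathbb Z$, Eqs. (8) and (9) give $\Gamma_{\rm off}=O(1)$. Since $c_6=1/4$, we conclude that, for all couplings and permanent dipoles,

$$
\lim_{n\to\infty}\frac{\Gamma_{\rm off}}{\Gamma_{\rm res}}=
\begin{cases}0,&p<6,\\ 4g^2g_R^2\omega_a^2,&p=6,\\ \infty,&p>6.\end{cases} \tag{23}
$$

Reservoirs in up to three dimensions, including the dipolar law $p=3$, lie well below this threshold.

Finally, consider the cascade generated by the rates $\Gamma_{i\to f}$. The energy decreases at every jump, so each eigenstate is visited at most once. The mean number of off-resonant photons is therefore at most

$$
\sum_i\frac{\Gamma_{\rm off}(i)}{\Gamma_{\rm off}(i)+\Gamma_{\rm res}(i)}, \tag{24}
$$

where the sum runs over all decaying eigenstates. For $0<p<4$, Appendix C gives $\Gamma_{\rm off}=O(n^{-\alpha})$ with some $\alpha>0$, so the series converges. By Eq. (22) the same holds for $p=0$ if $2\varepsilon\notin\mathbb Z$. In these cases the yield of low-frequency and harmonic photons is bounded independently of the initial energy.

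## VI. Conclusions

We have compared the emission lines of a polar atom in a cavity using its exact eigenstates. A state-independent sum rule bounds the off-resonant emission at every coupling. At weak coupling, one recurrence gives all harmonics and fixes the competition between permanent dipoles and counter-rotating terms. At high excitation the spectrum becomes a shifted comb under an arcsine envelope, and the resonant line dominates precisely for reservoir exponents $p<6$.

The results concern the two-level Hamiltonian (1) with golden-rule outcoupling. They require linewidths smaller than the relevant level spacings, and in a real emitter the two-level truncation limits the usable energy range [19]. For $g\sqrt n$ of order one we have obtained the identities and bounds of Sections III and IV, but no explicit line strengths.

## Appendix A: Weak-coupling amplitudes

Write

$$
H=N-\tfrac12+V,\qquad N=a^\dagger a+\sigma_+\sigma_-,\qquad V=\tfrac12(\omega_a-1)\sigma_z+GX .
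$$

**Eigenstates.** Let $\psi$ be a normalized eigenvector with energy $E\le n+1$. By Eq. (4),

$$
\|(N-\tfrac12-E)\psi\|=\|V\psi\|\le C\kappa .
$$

Hence $E$ lies within $C\kappa$ of some $m-\frac12$, and $\psi$ lies within $C\kappa$ of the manifold $N=m$. The same holds with $V$ replaced by $tV$ for $0\le t\le1$. By continuity in $t$, each manifold gives exactly two eigenvalues, or one if $m=0$.

Let $\Pi_m$ project on this manifold. Then

$$
(E-m+\tfrac12-\Pi_mV\Pi_m)\Pi_m\psi=\Pi_mV(1-\Pi_m)\psi=O(\kappa^2).
$$

The matrix $\Pi_mV\Pi_m$ is the JC block. For $m\in\{n,n-k\}$ with $m\ge1$, its eigenvalues differ by at least $2g_R\sqrt m\ge2\kappa/\sqrt{k+1}$. Therefore, with suitable phases,

$$
\big\||m_s\rangle-|m_s^{(0)}\rangle\big\|\le C\kappa . \tag{A1}
$$

We also need to control the breaking of the parity $(-1)^N$. Split $V=V_R+V_A$, where $V_A=(g_D\sigma_z+g_0)X$ reverses parity and $V_R$ conserves it. Let $\psi'$ be the component of $\psi$ with parity opposite to $(-1)^m$. It satisfies

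$$
(N-\tfrac12-E+V_R)\psi'=-V_A(\psi-\psi').
$$

On this sector $|N-\frac12-E|\ge\frac12$ and $\|V_R\psi'\|\le C\kappa\|(N-\frac12-E)\psi'\|$. Thus

$$
\|\psi'\|\le Cg_A\sqrt n . \tag{A2}
$$

Between $|n_+\rangle$ and $|n_-\rangle$, these estimates give $(\sigma_x)_{fi}=O(g_A\sqrt n)$ and $(\sigma_z)_{fi}=2B_n^+B_n^-+O(\kappa)$. Equation (6) then yields Eq. (13).

**Reduction to one monomial.** Take $i=n_s$ and $f=(n-k)_{s'}$, so that $\omega_{if}=k+O(\kappa)$. We eliminate nonresonant terms by commutators, a standard normal-form device also applied to this model in Ref. [20].

Consider monomials $M=a^{\dagger\mu}a^\nu\sigma$ with $\sigma\in\{1,\sigma_z,\sigma_\pm\}$. Each has a degree $d=\mu+\nu$ and a charge $c$ defined by $[M,N]=cM$. Always $c\le d+1$, with equality only for $a^d\sigma_-$. For $c\le k-1$, the matrix element of $[M,H]$ gives the exact relation

$$
M_{fi}=\frac{[M,V]_{fi}}{\omega_{if}-c}. \tag{A3}
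$$

After normal ordering, $[M,V]$ is a finite sum of monomials. Those coming from $GX$ have degree at most $d+1$ and coefficients $O(g_R)$. Those coming from the detuning have degree $d$ and coefficients $O(\kappa)$.

Start from $(\sigma_--\sigma_+)_{fi}$ and apply Eq. (A3) $k-1$ times. Before each step the degree is at most $k-2$, so every denominator is at least $\frac12$. The result is an exact finite sum of matrix elements of monomials of degree $d\le k-1$, with coefficients $O(\kappa^{k-1}n^{-d/2})$.

By Eqs. (4) and (A1), replacing $\omega_{if}$ by $k$ and the eigenstates by JC states changes this sum by $O(\kappa^k)$. After the replacement only monomials of charge $k$ contribute. The only one available is $a^{k-1}\sigma_-$, and

$$
\langle (n-k)_{s'}^{(0)}|a^{k-1}\sigma_-|n_s^{(0)}\rangle=\sqrt{\frac{(n-1)!}{(n-k)!}}\,A_{n-k}^{s'}B_n^s . \tag{A4}
$$

For even $k$ the error is smaller. Terms generated with at least one $V_A$ carry an extra factor $O(g_A/g_R)$. All other terms have odd charge, so Eq. (A2) bounds their matrix elements by $Cg_A\sqrt n\,n^{d/2}$. The total error is then $O(\kappa^kg_A/g_R)$.

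**The coefficient.** The monomial $a^{k-1}\sigma_-$ arises only if every step is of the form $a^\nu\sigma\to a^{\nu+1}[\sigma,G]$. The commutators needed are

$$
[\sigma_\mp,G]=\pm(2g_D\sigma_\mp-g_R\sigma_z),\qquad[\sigma_z,G]=2g_R(\sigma_+-\sigma_-).
$$

For $\chi\in\{-,+,z\}$, let $u_j^\chi$ be the coefficient with which $a^{k-1-j}\sigma_\chi$ produces $a^{k-1}\sigma_-$ in $j$ steps. Then $u_0^-=1$ and $u_0^+=u_0^z=0$, and Eq. (A3) with $\omega_{if}=k$ gives

$$
\begin{aligned}
j\,u_j^-&=2g_Du_{j-1}^--g_Ru_{j-1}^z,\\
(j+2)\,u_j^+&=-2g_Du_{j-1}^++g_Ru_{j-1}^z,\\
(j+1)\,u_j^z&=2g_R(u_{j-1}^+-u_{j-1}^-).
\end{aligned}
$$

In terms of $U_j=u_j^--u_j^+$ and $T_j=u_j^-+u_j^+$, these become

$$
\begin{aligned}
(j+1)T_j&=U_j+2g_DU_{j-1},\\
(j+1)u_j^z&=-2g_RU_{j-1},\\
(j+1)U_j&=T_j+2g_DT_{j-1}-2g_Ru_{j-1}^z .
\end{aligned}
$$

The first two also hold at $j=0$, with $U_{-1}=0$. Substituting them into the third gives Eq. (15). Equations (7) and (A4), with $\omega_a=1+O(\kappa)$, now give Eq. (14).

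## Appendix B: Highly excited eigenstates

In this appendix the parameters are fixed and the constant in Eq. (2) is dropped, so that $H=K+\Delta\tau_1$. The energy $E$ is large, and $\eta=E^{-1/4}\ln E$.

**Overlaps.** Let $\tau$ stand for $\tau_1$ or $\sigma_y$. Both anticommute with $\tau_3$. They therefore connect $|m,s\rangle$ only to the states $|j,-s\rangle$, with matrix elements of modulus $D_{jm}=|\langle j|\mathcal D(\beta)|m\rangle|$, where $\beta=2g$. For $j=m+q$ with $q\ge0$ [21],

$$
D_{jm}=D_{mj}=\frac{|v(\beta)|}{\sqrt\beta},\qquad
v(r)=\sqrt{\frac{m!}{(m+q)!}}\;e^{-r^2/2}\,r^{q+1/2}L_m^{(q)}(r^2).
$$

Fejér's formula (Ref. [22], Theorem 8.22.1) states that, for fixed $q$ and $x>0$,

$$
L_m^{(q)}(x)=\frac{e^{x/2}m^{q/2-1/4}}{\sqrt\pi\,x^{q/2+1/4}}\cos\Big(2\sqrt{mx}-\frac{q\pi}2-\frac\pi4\Big)+O(m^{q/2-3/4}).
$$

For every fixed integer $q$, of either sign, it gives

$$
D_{n+q,n}^2=\frac{1+(-1)^q\sin(8g\sqrt n)}{4\pi g\sqrt n}+O(n^{-1}). \tag{B1}
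$$

We also need the uniform bound

$$
D_{jm}^2\le CE^{-1/2}\qquad\text{if }|j-E|,\ |m-E|\le\tfrac12g\sqrt E. \tag{B2}
$$

We prove it by a Sonin-type argument. The function $v$ satisfies $\int_0^\infty v^2dr=\frac12$ and, by Eq. (5.1.2) of Ref. [22],

$$
v''+\Phi v=0,\qquad \Phi(r)=2(j+m+1)-r^2-\frac{q^2-1/4}{r^2}.
$$

Here $q\le\beta\sqrt E/2$. On the interval $J=[\beta,\sqrt E]$ we therefore have $2E\le\Phi\le5E$ and $\int_J|\Phi'|\le2E$ for large $E$.

Put $F=v^2+v'^2/\Phi$. Then $|F'|\le F|\Phi'|/\Phi$, so $F(\beta)/e\le F\le eF(\beta)$ on $J$. Integration by parts gives $\int_Jv'^2=\int_J\Phi v^2+[vv']_{\partial J}$, and $|vv'|\le\sqrt\Phi\,F/2$. Consequently

$$
\frac{\sqrt E-\beta}{e}F(\beta)\le\int_JF\le\frac74+\frac{CF(\beta)}{\sqrt E}.
$$

This implies $v(\beta)^2\le F(\beta)\le CE^{-1/2}$, which is Eq. (B2).

Let $W=(1+|K-E|)^{-1/2}$. Two consequences of Eq. (B2) are

$$
\|W\tau W\|\le C\eta, \tag{B3}
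$$

$$
\|(K-E+\mathrm iL)^{-1}\tau|m,s\rangle\|^2\le\frac{C}{L\sqrt E}\qquad(|m-E|\le C,\ 1\le L\le\sqrt E). \tag{B4}
$$

For Eq. (B3), the block with both indices in the range of Eq. (B2) has squared Hilbert–Schmidt norm at most $CE^{-1/2}\ln^2E$. Outside that range, $W\le CE^{-1/4}$. For Eq. (B4), the indices inside the range contribute at most $C/(L\sqrt E)$, and the others at most $C/E$.

**Eigenvectors.** Let $H\psi=E\psi$ with $\|\psi\|=1$. Let $d_0$ be half the smallest gap between distinct levels of $K$. Let $\Pi$ project on $|K-E|<d_0$, and put $\psi_\perp=(1-\Pi)\psi$. From $(K-E)\psi=-\Delta\tau_1\psi$ and Eq. (B3),

$$
\|W^{-1}\psi_\perp\|\le C\|W\tau_1\psi\|\le C\eta\,\big(1+\|W^{-1}\psi_\perp\|\big).
$$

For large $E$ the last term can be absorbed on the left. Also $\|\psi_\perp\|\le C\|(K-E+\mathrm i)^{-1}\tau_1\psi\|$. In this norm, $\Pi\psi$ contributes $O(E^{-1/4})$ by Eq. (B4), and $\psi_\perp$ contributes $O(\eta^2)$ by Eq. (B3). Hence

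$$
\|W^{-1}\psi_\perp\|\le C\eta,\qquad\|\psi_\perp\|\le CE^{-1/4}. \tag{B5}
$$

In particular $\Pi\ne0$, so $\Pi$ projects on a single level $\lambda$ of $K$. Projecting the eigenvalue equation gives

$$
(E-\lambda-\Delta\,\Pi\tau_1\Pi)\,\Pi\psi=O(\eta^2). \tag{B6}
$$

By Eq. (B2), $E-\lambda=O(E^{-1/4})$. All these estimates are uniform when $\Delta$ is replaced by $t\Delta$ with $0\le t\le1$. Continuity in $t$ shows that each high level of $K$ gives as many eigenvalues of $H$ as its multiplicity.

**Lines.** Let $\phi$ be a second eigenvector whose energy differs from $E$ by a bounded amount, and let $\Pi'$ be its projector. The operators $W$ at the two energies are comparable, so Eqs. (B3) and (B5) give

$$
\langle\phi|\sigma_y|\psi\rangle=\langle\Pi'\phi|\sigma_y|\Pi\psi\rangle+O(\eta^2). \tag{B7}
$$

Suppose first that $2\varepsilon\notin\mathbb Z$. Up to a phase, $\Pi\psi=[1+O(n^{-1/2})]\,|n,s\rangle$. For the final level $(n-k,-s)$, the leading term of Eq. (B7) has modulus $D_{n-k,n}[1+O(n^{-1/2})]$. For a final level with the same $s$, it vanishes. Equations (10) and (B1) then give Eqs. (18) and (19).

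Suppose next that $2\varepsilon=\ell\in\mathbb Z$. The range of $\Pi$ is spanned by $|n,+\rangle$ and $|n+\ell,-\rangle$. The two final states near frequency $\omega_k$ have projections that are orthonormal up to $O(n^{-1/2})$. Their total $\rho_i$-weight is therefore

$$
\|\Pi'\sigma_y\Pi\psi\|^2+O(n^{-1/4}\eta^2).
$$

The first term is a weighted average of $D^2_{n-k,n}$ and $D^2_{n-k-\ell,n+\ell}$, with weights summing to $1+O(n^{-1/2})$. The two index differences have the same parity, so Eq. (B1) gives Eq. (18) again.

For the line inside the doublet, restrict $n$ by

$$
1+(-1)^\ell\sin(8g\sqrt n)\ge n^{-1/4}.
$$

This set has density one, because $8g\sqrt n$ is equidistributed modulo $2\pi$ [23]. On it, $D_{n+\ell,n}\ge n^{-3/8}/C\gg\eta^2$. By Eq. (B6), the two eigenvectors approach the two equal-weight superpositions that diagonalize $\Pi\tau_1\Pi$. Their energy difference is $2\Delta D_{n+\ell,n}+O(\eta^2)\to0$, and $|(\tau_3)_{fi}|\to1$. Equation (6) now gives Eq. (20).

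**Plateau.** The $r$th moment of $\rho_i$ equals $(-1)^r\langle\psi|\sigma_y\,\mathrm{ad}_H^r(\sigma_y)|\psi\rangle$, where $\mathrm{ad}_H(O)=[H,O]$. By induction, $\mathrm{ad}_H^r(\sigma_y)$ equals $(2gX\tau_3)^r\sigma_y$ plus a polynomial of degree at most $r-1$. Equation (4) gives

$$
\int\omega^r\,d\rho_i=(2g)^r\langle\psi|(X\tau_3)^r|\psi\rangle+O(E^{(r-1)/2}).
$$

By Eqs. (4) and (B5), replacing $\psi$ by $\Pi\psi$ costs $o(E^{r/2})$. The vector $\Pi\psi$ contains at most one displaced number state for each $s$, so there are no cross terms.

In such a state $\langle X^r\rangle/E^{r/2}$ tends to $\binom r{r/2}$ for even $r$ and to zero for odd $r$. The moments of $y$ thus tend to those of the arcsine law. That law has compact support and is determined by its moments, which proves Eq. (21).

## Appendix C: Emission rates at high excitation

We first prove the local bound

$$
\rho_i([-L,L])\le CL/\sqrt n\qquad(L\ge1). \tag{C1}
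$$

It is trivial for $L>\sqrt E$. Otherwise, let $Q_L$ be the spectral projector of $H$ on $[E-L,E+L]$, so that the left-hand side is $\|Q_L\sigma_y\psi\|^2$. The resolvent identity gives

$$
\|Q_L\sigma_y\psi\|\le\|\psi_\perp\|+\sqrt2\,L\Big(1+\frac\Delta L\Big)\big\|(K-E+\mathrm iL)^{-1}\sigma_y\Pi\psi\big\|.
$$

Equations (B4) and (B5) complete the proof.

**Resonant rate.** Taking the expectation of Eq. (1) and using Eq. (4) gives $\bar n=n+O(\sqrt n)$. The resonant lines have total strength $\bar n-O(1)$. Within the resonant window $|\omega^p-1|\le C|\omega-1|$, and

$$
\sum_f|\omega_{if}-1|\,|a_{fi}|^2\le(g+|g_0|)\sqrt{\bar n}
$$

by Eq. (6) and the Cauchy–Schwarz inequality. Hence $\Gamma_{\rm res}=\Gamma[n+O(\sqrt n)]$.

**Off-resonant rate.** By Eq. (10),

$$
\Gamma_{\rm off}=\Gamma g_R^2\omega_a^2\int_{\omega>0,\ |\omega-1|\ge\delta}\frac{\omega^{p-2}}{(\omega-1)^2}\,d\rho_i(\omega).
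$$

By Eq. (C1), an interval $[L,2L]$ with $L\ge1+\delta$ contributes at most

$$
CL^{p-4}\min\{L/\sqrt n,\,1\}. \tag{C2}
$$

For $p\ge2$, the off-resonant frequencies below 1 contribute $O(n^{-1/2})$. We sum Eq. (C2) over dyadic intervals.

- For $p<3$, frequencies above $L$ contribute at most $CL^{p-3}/\sqrt n$. If $2\varepsilon\notin\mathbb Z$, the finitely many lines below $L$ obey Eqs. (18) and (19). Letting $n\to\infty$ and then $L\to\infty$ gives the first line of Eq. (22).
- For $p=3$, the dyadic sum is $O(n^{-1/2}\ln n)$.
- For $p>3$, frequencies below $y_0\sqrt n$ contribute at most $C(n^{-1/2}+y_0^{p-3}n^{(p-4)/2})$. Above that frequency the integrand is $\omega^{p-4}[1+o(1)]$, and Eq. (21), with the convergence of all moments, applies. Letting $n\to\infty$ and then $y_0\to0$ gives the third line of Eq. (22).

**Cascade.** Let $0<p<4$, with arbitrary bias. By Eq. (C2), the frequencies above $1+\delta$ contribute a negative power of $n$. For the frequencies in $(0,1-\delta]$, put $p'=\min\{p,2\}$. Equations (6)–(8) and Hölder's inequality give

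$$
\sum_{0<\omega_{if}\le1-\delta}\omega_{if}^{\,p}|a_{fi}|^2
\le\frac{g^{2-p'}}{\delta^2}\Big(g_R^2\omega_a^2\,\rho_i([-1,1])\Big)^{p'/2}=O(n^{-p'/4}).
$$

Thus $\Gamma_{\rm off}=O(n^{-\alpha})$ for some $\alpha>0$. There are two eigenstates for each large $n$, and their terms in Eq. (24) are $O(n^{-1-\alpha})$. The series therefore converges.
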